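# No hidden thermal exponent in the bond-diluted planar Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the thermal exponent of the two-dimensional bond-diluted Potts model with $2\le q\le4$ obeys $y_\tau\le1$, even when every sample is observed at its own quasicritical temperature. The result holds at all dilutions, for independent vacancies or a fixed number of them, and uses no scaling hypothesis. We also prove that, up to factors $L^{o(1)}$, the transition of a typical sample is no sharper than the steepest part of the conventionally averaged transition. The main tool is an inequality between wired and free connection probabilities, valid for arbitrary couplings on a plane graph.

---

Whether a disordered critical point has one thermal exponent or two has been debated since the 1990s. The Harris criterion [1] predicts that bond randomness alters a transition whose specific heat diverges as a power. Chayes, Chayes, Fisher and Spencer [2] proved that the resulting exponent is at most $d/2$, but their theorem concerns averages at a common temperature. Pázmándi, Scalettar and Zimányi [3] observed that such averages might see only the scatter $L^{-\tilde y_\tau}$ of the quasicritical temperatures. Each sample could then have a narrower transition, of width $L^{-y_\tau}$, exempt from the bound. This motivated averaging at sample-dependent temperatures [4].

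Balog and Uzelac [5] carried out this program for the diluted three-state Potts model on the square lattice. At dilutions $0.125$ and $0.25$ they measured $y_\tau=1.03(1)$ and $1.01(1)$, against $\tilde y_\tau=0.88(4)$ and $0.95(2)$. They concluded that $\tilde y_\tau<y_\tau$.

The published rigorous results known to us do not test this conclusion. Aizenman and Wehr [6] excluded latent heat in two dimensions. The quantitative version of Su and Sun [7] bounds the effect of boundary conditions by a negative power of $\log L$. The crossing estimates of Avérous and Mahfouf [8] require the disorder to vanish as $L$ grows. A bound on the specific heat at fixed disorder is known for pinning models [9].

We show that the Chayes bound also governs the single-sample exponent, in the model of Ref. [5] and for all real $2\le q\le4$.

We use the Fortuin–Kasteleyn (FK) measure
$$\phi(\omega)\propto q^{k(\omega)}\prod_{e\in\omega}v_e$$
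on the $L\times L$ torus, where $k(\omega)$ counts clusters. Vacant bonds have $v_e=0$, and the others have $v_e=e^\theta=p/(1-p)$. Vacancies are either independent with concentration $c\in(0,1)$, or $\lfloor 2cL^2\rfloor$ in number and uniformly placed. The FKG inequality, Holley's criterion, the comparison of boundary conditions and planar duality are used as in Ref. [10].

Throughout, $\theta$ lies in a fixed compact interval $I$. We write $[\cdot]$ for the disorder average and $\|X\|_s=[|X|^s]^{1/s}$. The notation $A\lesssim B$ means $A\le CL^\epsilon B$ for every $\epsilon>0$, with $C$ independent of $L$ and $\theta$.

Let $m$ be the fraction of sites in the largest cluster, and $|\omega|$ the number of open bonds, which measures the energy. The magnetization–energy cumulant of sample $\alpha$ is, up to a bounded factor,
$$U_\alpha=\frac{\operatorname{Cov}_\phi(m,|\omega|)}{L^2\phi(m)}.$$
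Our first result is that, for every $s<\infty$,
$$\Big\|\sup_{\theta\in I}|U_\alpha|\Big\|_s\lesssim L^{-1},\qquad \Big\|\sup_{\theta\in I}L^{-2}\operatorname{Var}_\phi|\omega|\Big\|_s\lesssim1. \tag{1}$$
Ref. [5] defines $y_\tau$ by $[U_\alpha]\propto L^{y_\tau-2}$ at the quasicritical points. Thus $y_\tau\le1$ however those points are chosen, and the specific-heat peak of a sample is at most $L^{o(1)}$.

Next let $R_\alpha(\theta)$ be the probability that some cluster wraps around the torus. Let $w_\alpha$ be the length of the shortest subinterval of $I$ over which $R_\alpha$ rises by $1/2$, or $\infty$ if there is none. Let $\sigma_L=\max_I[R_\alpha']$ be the largest slope of the conventional average. Our second result is that, for all $w>0$ and every fixed $A$,
$$\operatorname{Prob}(w_\alpha\le w)\lesssim w\sigma_L+L^{-A},\qquad \sigma_L\lesssim L. \tag{2}$$

Finally, put $E_\alpha(\theta)=\phi(|\omega|)$. For any sample-dependent $\theta_\alpha\in I$, the standard deviations over samples satisfy
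$$\operatorname{sd}E_\alpha(\theta_\alpha)\lesssim L+L^2\operatorname{sd}\theta_\alpha. \tag{3}$$

All three results rest on one deterministic inequality. Let $G$ be a 2-connected plane graph with arbitrary weights, the values $0$ and $\infty$ being understood as limits. Let $o,u_1,\dots,u_N$ be distinct vertices in this order on its outer face, and put $W=\{u_1,\dots,u_N\}$. If $\phi$ is the free measure and $\phi^W$ has $W$ wired, then for $2\le q\le4$
$$\sqrt{\phi^W(o\leftrightarrow W)}\le 6q\sum_{i=1}^N\sqrt{\phi(o\leftrightarrow u_i)}. \tag{4}$$
This plays the role of the Simon–Lieb inequality for the Ising model [11]. Wu and Yang [12] compared wired and free connections on general graphs for $1<q<2$. We borrow their device of shifting fields so that two explorations have the same law. The square roots were suggested by the exchange inequality for stable polynomials [13].

To prove (4), split the outer face at $o,u_1,\dots,u_N$ into faces $F_0,\dots,F_N$, with $F_0$ between $o$ and $u_1$. Call vertices and faces *sites*, and join each face to each of its vertices by a *link*. The links bound quadrilaterals, each having an edge $e$ and its dual $e^*$ as diagonals. We consider two colored models.

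- In the first, sample $\phi$, color each cluster red or blue by a fair coin, and condition on $o$ being red.
- In the second, sample the measure $\phi_1$ with $W\cup\{o\}$ wired. Its dual is an FK measure on the faces, with weights $q/v_e$. Color the dual clusters by fair coins, and condition on $F_0$ being red and $F_N$ blue. This event has probability $\frac14\phi_1(o\leftrightarrow W)$.

We grow a curve $\gamma$ across links whose ends carry opposite labels. Initially $o$ and $F_0$ are labeled red, $F_N$ is labeled blue, and the curve enters through $(o,F_N)$. Suppose it enters a new quadrilateral through $(x,f)$, where $e=xx'$ and $e^*=ff'$. It makes one of three moves.

- V: leave through $(x',f)$, and give $x'$ the label of $x$.
- F: leave through $(x,f')$, and give $f'$ the label of $f$.
- S: leave through $(x',f')$, giving $x'$ the label of $f$ and $f'$ the label of $x$.

If the curve returns to a quadrilateral, which can happen only after V or F, it leaves through the last unused link. That link also has oppositely labeled ends.

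In the first model the move is chosen by the *vertex rule*. If $e$ is open, choose V. If $e$ is closed and $x'$ has the color of $x$, choose V with probability $\lambda$ and otherwise F. If $x'$ has the other color, choose S with probability $\mu$ and otherwise F. In the second model we use the *face rule*, obtained by exchanging vertices with faces, $e$ with $e^*$, and V with F. Its parameters are $\lambda',\mu'$. We take
$$\lambda=\min(1,z),\qquad\lambda'=\min(1,2z/v_e),\qquad z\ge0, \tag{5}$$
and $\mu=\mu'=0$ unless $\lambda=\lambda'=1$.

Conditioned on the moves so far, the first model is again a colored FK model. Labeled vertices have their labels as colors. Edges of V moves have weight $v_e/\lambda$, and edges of F and S moves are deleted. Each F move leaves a field on $x'$, which multiplies the weight by $1-\lambda$ if $x'$ has the color of $x$. The second model has the dual description.

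We claim that the parameters can be chosen, as functions of the past, so that both rules have the same move probabilities. The essential point is that the two conditioned models satisfy
$$P_1(e\text{ open})+P_2(e^*\text{ open})\le1. \tag{6}$$

By symmetry suppose $x$ is red and $f$ is blue. Call a vertex *reddish* if it is labeled red, or is unlabeled and carries a field favoring red. Define *bluish* faces likewise. In the first model, make all reddish vertices red, wire them, and remove all other labels, fields and visited edges.

This can only increase the probability that $e$ is open. Indeed, as in Ref. [14], a red set $R$ has weight $Z_{q/2}(R)Z_{q/2}(R^c)$ times single-site factors, where $Z_{q/2}$ is the FK partition function of the induced graph. Since $q/2\ge1$, this function is increasing and log-supermodular in the edge weights. Holley's criterion shows that the modification increases $R$ stochastically. Given $R$, the probability that $e$ is open increases with $R$ and with the red edge weights.

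The modified model is the ordinary FK measure on the unvisited edges with the reddish vertices wired. In the same way, $P_2(e^*\text{ open})$ is bounded by its value on the unvisited dual edges with the bluish faces wired. Each reddish vertex touches the red side of the curve within a visited quadrilateral. Each bluish face touches the blue side there, or lies in the outer face, where the curve starts. We can therefore wire the reddish vertices by a tree drawn along the red side. In the resulting plane graph, all bluish faces lie in one face. Its FK measure bounds the two terms of (6) by the probabilities that $e$ is open and that $e$ is closed. This proves (6).

Now consider the probability of V under the vertex rule plus that of F under the face rule. It is continuous in $z$, and at most $1$ at $z=0$ by (6). If it reaches $1$, choose such a $z$ and $\mu=\mu'=0$. Otherwise take $\lambda=\lambda'=1$, and choose $\mu,\mu'$ so that S receives the missing probability in both models. The claim follows.

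The curve thus has one law $P(\gamma)$ in both models. Labels never conflict, because vertex labels are true colors in the first model and face labels are true colors in the second. The curve is simple and ends at a link $(u_i,F_j)$ with $j\in\{i-1,i\}$.

We next exchange the two rules, keeping their parameters. Fix the final link. Add edges $u_lu_{l+1}$ of weight $t$ in the outer face, for $1\le l<N$ and $l\ne j$. Split the new outer face at $o$ and $u_i$ into two faces, still called $F_0$ and $F_N$; one of them absorbs $F_j$.

Let $A_t(\gamma)$ be the total weight of configurations in which $o$ is red and the vertex rule produces $\gamma$. The weight is $q^{k(\omega)}\prod v_e$ times the probability of the colors and coins. Define $D_t(\gamma)$ likewise for the face rule, with $F_0$ red and $F_N$ blue. At $t=\infty$ we divide out the weights of the added edges. For $P(\gamma)>0$ we shall show
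$$A_0(\gamma)D_\infty(\gamma)\le A_\infty(\gamma)D_0(\gamma). \tag{7}$$
The derivatives of $\log A_t$ and $\log D_t$ in $\log t$ are the conditional mean numbers of open added edges. It suffices to show that, given $\gamma$, these edges are stochastically larger under the vertex rule.

Close $\gamma$ through the outer face. Under either rule its two sides are independent, so consider the red side. Let $\Omega$ consist of the unvisited quadrilaterals on that side, the V quadrilaterals with red vertices, and the F quadrilaterals with red faces. In the last two kinds, replace every site lying on the blue side by a new site labeled red. Put
$$g_a(\rho)=q\{a+(1-a)\rho\}.$$

Under the vertex rule, F edges are absent and V edges have weight $v_e/\lambda$. Summing over colors gives each cluster $K$ the weight $g_{1/2}(\rho_K)$. Here $\rho_K$ is the product of the factors $1-\lambda$ over the fields in $K$, and $\rho_K=0$ if $K$ contains a labeled vertex.

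Under the face rule, a field on a face is equivalent to a dual edge of weight $(q/2)\lambda'/(1-\lambda')$ joining it to a new red face. We take this as the dual edge of the V quadrilateral. A dual edge between two new faces only changes the normalization. Dual clusters now have weight $q/2$ if they contain a labeled face, and $q$ otherwise.

This is the primal measure on $\Omega$ in which clusters containing a labeled vertex have weight $2$ and the others have weight $q$, as in the boundary-weight duality of Ref. [15]. The unvisited, V and F edges have respective weights
$$v_e,\qquad 2(1-\lambda')/\lambda',\qquad v_e\lambda'.$$
To check this, note that labeled sites can be joined to the curve without crossing edges or dual edges, while unlabeled sites are surrounded by quadrilaterals of $\Omega$. Fix all edges but one, whose primal weight is $y$. Its two faces are dual-connected exactly when its ends lie in different clusters, one of which has no labeled vertex. The dual statement also holds. In both descriptions the odds of opening the edge are $y/q$ and $y$ in these two cases, and $y/2$ in the remaining case.

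Each F edge ends at a new vertex. Summing over the F edges leaves cluster weights $g_{2/q}(\rho'_K)$. Here $\rho'_K$ is the product of the factors $2/(2+v_e\lambda')$, and is again zero for labeled clusters.

The two measures now live on the same edges, and (5) gives
$$\frac{v_e}{\lambda}\ge\frac{2(1-\lambda')}{\lambda'},\qquad 1-\lambda\le\frac2{2+v_e\lambda'}.$$
So the vertex rule has the larger edge weights, and $\rho_K\le\rho_K'$. Closing a cycle leaves the cluster weights unchanged. Merging two clusters multiplies them by
$$\frac{g_a(\rho\tilde\rho)}{g_a(\rho)g_a(\tilde\rho)}=\frac{1+\chi_a(\rho)\chi_a(\tilde\rho)}q,\qquad \chi_a(\rho)=\frac{\sqrt{a(1-a)}\,(1-\rho)}{a+(1-a)\rho}.$$
For $\frac12\le a\le1$, the function $\chi_a$ is nonincreasing and $\chi_a\le\chi_{1/2}\le1$. The value $a=2/q$ lies in this range precisely when $2\le q\le4$. Hence, whenever $\omega\supseteq\omega'$, the odds of opening an edge under the vertex rule at $\omega$ are at least those under the face rule at $\omega'$. Holley's criterion gives the domination, and (7) follows.

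Let $Z$ and $Z_1$ be the partition functions of $\phi$ and $\phi_1$. Then
$$A_0(\gamma)=\tfrac12ZP(\gamma),\qquad D_\infty(\gamma)\ge\tfrac14Z_1\,\phi_1(o\leftrightarrow W)P(\gamma).$$
The second bound holds because $D_\infty$ has fewer wirings and at most as many dual clusters to color. Summing over curves with the given final link,
$$\sum_\gamma A_\infty(\gamma)\le q^2Z_1,\qquad\sum_\gamma D_0(\gamma)\le Z\,\phi(o\leftrightarrow u_i).$$
The last bound holds because at $t=0$ the faces $F_0,F_N$ can have different colors only if $o\leftrightarrow u_i$. Take square roots in (7), apply Cauchy–Schwarz, and sum over the two final links at each $u_i$. Since $\phi_1(o\leftrightarrow W)\ge\phi^W(o\leftrightarrow W)$ and $2\sqrt8<6$, we obtain (4).

We now bring in the disorder, first with independent vacancies. Until Eq. (10), give vacancies the weight $L^{-10}$. This changes probabilities in boxes of side $O(L)$ by $O(L^{-8})$. Call minus the logarithm of a probability its *cost*. Opening or closing any edge now costs at most $\ell=C\log L$.

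Take a rectangle with sides $O(L)$, and call two opposite sides its ends. Suppose that, with each end wired, the averaged probability of joining the ends is at least $1/(2q)$. We claim that with *free* boundary conditions, for every integer $M\ge1$,
$$\operatorname{Prob}(\text{cost of joining the ends}>CM\log L)\le e^{-M/(4q)}. \tag{8}$$
The same holds for the dual model, with the same proof.

By FKG, the free cost $d(x,y)$ of $x\leftrightarrow y$ satisfies the triangle inequality, and $d\le\ell$ for neighbors. Let $K$ be a large multiple of $\log L$, and suppose that joining the ends costs more than $(M+2)K$. For $1\le j\le M+1$, consider the vertices whose distance from the first end is within $\ell$ of $jK$. They meet every path between the ends, even one with diagonal steps, so they contain a path joining the other two sides. These $M+1$ paths are disjoint and enclose $M$ disjoint regions.

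Let $\Gamma,\Gamma'$ bound one region. Apply (4) in it twice, first with $\Gamma$ forced open and $W=\Gamma'$, then with $W=\Gamma$. With both paths wired, the probability of joining them is at most $CL^8e^{-K+2\ell}\le1/(4q)$. So the bonds of each region alone certify the decreasing disorder event that the wired crossing probability is at most $1/(4q)$. By hypothesis this event has probability at most $1-1/(4q)$. The van den Berg–Kesten inequality [16] gives (8).

Put $\Lambda_n=[-n,n]^2$. Let $X_n$ be the cost of an open circuit around $\Lambda_n$ in $\Lambda_{2n}$ with free boundary conditions. Let $X_n^*$ be that of a dual circuit with wired boundary conditions. We show that, for $n\le L$ and every $\theta$,
$$\min(\|X_n\|_2,\|X_n^*\|_2)\lesssim1. \tag{9}$$

Fix an integer $J$ and put $b=L^{1/J}$. Call an event *cheap* if it costs at most $Cb^3\log L$, except with probability $Ce^{-b/C}$. Costs of primal events refer to free boundary conditions, and costs of dual events to wired ones. By FKG, a bounded number of cheap events of one type are jointly cheap in any box containing them. We prove by induction on $n$ that circuits of at least one type are cheap. There are at most $J$ steps, so $C$ may depend on $J$. For $n\le b^2$ the assertion is trivial.

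Otherwise consider an $r\times6r$ rectangle, with $r=\lfloor n/70\rfloor$, and wire its short sides. Either a long primal crossing or a short dual crossing has averaged probability at least $1/2$. In the dual measure the two ends are wired together, and separating them changes probabilities by a factor at most $q$. So (8) applies to one of the two crossings. The same holds with the types exchanged. Thus either long crossings of one type are cheap, or short crossings of both types are cheap. In the first case a bounded number of long crossings form the circuit.

In the second case, use the type whose circuits are cheap at scale $\lceil n/b\rceil$. Divide the long sides into $O(b)$ intervals of length at most $n/b$. By (8) with $M=\lceil b^3\rceil$, the probability that all $O(b^2)$ pairs of opposite intervals cost more than $Cb^3\log L$ to join is at most $e^{-b^3/(4q)}$. These disorder events are monotone in the same direction. By FKG for the bonds, some fixed pair is therefore cheap to join.

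Let its displacement be $(r,y)$, where $|y|\le6r$. Using lattice symmetries and alternating $(r,y)$ with $(r,-y)$, form a closed chain of $800$ such crossings along the boundary of $\Lambda_{100r}$. Cheap circuits around the junctions join them into a circuit in $\Lambda_{2n}\setminus\Lambda_n$. This completes the induction. The costs never exceed $CL\log L$ and $J$ is arbitrary, so (9) follows.

Cheap circuits limit the influence of boundary conditions, by an argument in the spirit of Refs. [6,17]. Let $\delta_e(n)\ge0$ be the wired minus the free probability that $e$ is open, in the box of radius $n$ around $e$. Set it to zero on vacancies. It is nonincreasing in $n$. With $\Delta_n=[\delta_e(n)]$, we claim that for $n\le L$
$$n^2\Delta_n\lesssim n,\qquad\int_I n^2\Delta_n\,d\theta\lesssim1. \tag{10}$$

Let $\mathcal C$ be the primal circuit event and $\phi$ the free measure on $\Lambda_{2n}$. By FKG, $\phi(\omega_e|\mathcal C)-\phi(\omega_e)\ge0$ for all $e$. For $e$ in $\Lambda_n$, conditioning on the outermost circuit shows that this difference is at least $\delta_e(4n)$. Hence $-\partial_\theta[X_n]\ge n^2\Delta_{4n}$. Dually, $\partial_\theta[X_n^*]\ge n^2\Delta_{4n}$. Integrate the first bound over the interval where $[X_n]\le[X_n^*]$, and the second over the rest of $I$. By (9) this gives the integral estimate.

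Multiplying $v_e$ by $\kappa\le\frac12$ increases $X_n$ by
$$\log\frac{1-(1-\kappa)\phi(\omega_e)}{1-(1-\kappa)\phi(\omega_e|\mathcal C)}\ge\tfrac12\{\phi(\omega_e|\mathcal C)-\phi(\omega_e)\}.$$
If $B$ counts the present bonds in $\Lambda_n$, it follows that
$$\tfrac c2\,n^2\Delta_{4n}\le|\operatorname{Cov}(X_n,B)|\le Cn\|X_n\|_2.$$
The same holds for $X_n^*$, so (9) gives the pointwise estimate. Both estimates survive the return to zero vacancy weights.

We must also exclude large influences at temperatures special to one sample. Define the deterministic function
$$g(\theta)=1+\sum_{n\le L,\ n\text{ dyadic}}n^2\Delta_n.$$
By (10), $g\lesssim L$ and $\int_Ig\lesssim1$. For dyadic $n\le L/8$, let $M_s(n)$ be the $s$-norm of the sum of $\delta_e(n)$ over a block of side $n$. Then for every $s$,
$$M_s(n)\lesssim\min\{g(\theta),n\}. \tag{11}$$

To see this, take a power of two $b$ of order $L^{1/J}$. For $n\le b$ we have $M_s(n)\le Cb^2$. Otherwise split the block into $b^2$ sub-blocks and use $\delta_e(n)\le\delta_e(n/b)$. The sub-block sums fall into a bounded number of independent families. Rosenthal's inequality for nonnegative variables [18] gives
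$$M_s(n)\le C_s\{n^2\Delta_{n/b}+b^{2/s}M_s(n/b)\}.$$
A bounded number of iterations yields (11), apart from a factor $b^2L^{2/s}$. This factor is harmless because $J$ and $s$ can be taken arbitrarily large.

The ensemble with a fixed vacancy number is the independent one conditioned on an event of probability at least $1/(CL)$. Conditioning multiplies $s$-norms by at most $(CL)^{1/s}$. Every norm bound valid for all $s$ therefore holds in both ensembles.

We can now estimate the cumulant. Let $\bar E(\theta)$ be the average of $E_\alpha$ over independent vacancies. Write $\phi(\omega_e)$ as its wired value at radius $1$, minus the successive decrements on doubling the radius, minus a last decrement from radius about $L/8$ to the torus. The decrement starting at radius $n$ lies in $[0,\delta_e(n)]$. Except for the last one, it depends only on bonds within distance $2n$.

Sum over $e$ in blocks of side $n$. For independent centered variables, the $s$-norm of the sum is at most $C_s$ times the square root of their number times their largest norm. Each scale thus contributes at most $C_s(L/n)M_s(n)$ to the fluctuations. The last scale has only a bounded number of blocks. By (11),
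$$\|E_\alpha(\theta)-\bar E(\theta)\|_s\lesssim L. \tag{12}$$

Removing a present bond lowers $E_\alpha$ by $\operatorname{Cov}_\phi(|\omega|,\omega_e)/\phi(\omega_e=0)$, and $E_\alpha'$ is the sum of these nonnegative covariances. With $B$ now counting all present bonds, we get an inequality of Schwartz–Soffer type [19]:
$$\bar E'\le c^{-1}\operatorname{Cov}(E_\alpha,B)\lesssim L^2. \tag{13}$$
Apply (12) on a grid of mesh $1/L$ in a neighborhood of $I$, at the price of a factor $(CL)^{1/s}$. Since $E_\alpha$ is increasing, (13) gives
$$\Big\|\sup_\theta|E_\alpha-\bar E|\Big\|_s\lesssim L. \tag{14}$$

Consequently $Y=L^{-1}\sup_\theta\{E_\alpha(\theta+1/L)-E_\alpha(\theta-1/L)\}$ satisfies $\|Y\|_s\lesssim1$. Put $S=|\omega|-E_\alpha(\theta)$. As $E_\alpha$ is the derivative of the log partition function, $\phi(e^{\pm S/L})\le e^Y$ for every $\theta\in I$. Hence $\phi(S^2)\le CL^2(1+Y)^2$. Since $L^{-2}\le m\le1$, Jensen's inequality for the measure weighted by $m/\phi(m)$ gives
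$$|U_\alpha|\le\frac{\phi(m|S|)}{L^2\phi(m)}\le\frac{Y+\log(2L^2)}L.$$
This proves (1). Equations (13) and (14) also give (3), on comparing $E_\alpha(\theta_\alpha)$ with $\bar E([\theta_\alpha])$.

It remains to compare the two ways of averaging. Let $\tilde\phi$ be the torus measure reweighted by $1/q$ on the wrapping event. Then
$$\phi(\omega_e)-\tilde\phi(\omega_e)\ge(1-1/q)\operatorname{Cov}_\phi(\mathbf 1_{\rm wrap},\omega_e).$$
Consider a box of dyadic radius $n\in(L/16,L/8]$. Under $\tilde\phi$, an edge whose ends are connected inside the box has odds $v_e$, because opening it cannot create a wrapping cluster. Every other edge has odds at least $v_e/q$. Thus $\tilde\phi$ dominates the free measure in the box, while $\phi$ is dominated by the wired one. It follows that $R_\alpha'\le2\sum_e\delta_e(n)$, and by (11),
$$\|R_\alpha'(\theta)\|_s\lesssim g(\theta). \tag{15}$$
In particular $\sigma_L\lesssim L$.

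If $w_\alpha\le w$, then $R_\alpha$ rises by at least $1/4$ on the set where $R_\alpha'\ge1/(4w)$. The deterministic set
$$T=\{\theta\in I:\ g(\theta)\ge L^{-\epsilon}/(4w)\}$$
has length at most $4wL^\epsilon\int_Ig$. Outside $T$, (15) and Markov's inequality show that $R_\alpha'\ge1/(4w)$ has probability smaller than any power of $1/L$. Since $R_\alpha'\le2L^2$ always,
$$\tfrac14\operatorname{Prob}(w_\alpha\le w)\le\int_T[R_\alpha']\,d\theta+C_AL^{-A}\le\sigma_L|T|+C_AL^{-A}.$$
As $\epsilon$ is arbitrary, this proves (2).

These bounds restrict the interpretation of the data in Ref. [5]. By (1), the value $y_\tau=1.03$ cannot be asymptotic, although $1.01(1)$ is compatible with the bound. By (3), the exponent $2-\tilde x$ of the sample-to-sample energy fluctuations is at most $\max(1,2-\tilde y_\tau)$. The reported pair $2-\tilde x=1.35$ and $\tilde y_\tau=0.88$ therefore cannot be asymptotic either.

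By (2), all but a vanishing fraction of samples have $w_\alpha\ge L^{-\epsilon}/\sigma_L$. In the two-exponent picture of Refs. [3,5], $w_\alpha$ scales as $L^{-y_\tau}$ and $\sigma_L$ as $L^{\tilde y_\tau}$. With these identifications, (2) gives $y_\tau\le\tilde y_\tau$, contrary to the proposed inequality. The identifications belong to that picture and are not proved here. In particular, we do not bound the variance of the quasicritical points itself.

In conclusion, observing each sample at its own temperature reveals no thermal exponent above the Chayes bound, and no transition sharper than conventional averaging already shows. This holds for the diluted planar Potts model with $2\le q\le4$, including the disorder-relevant cases $q=3$ and $q=4$. We do not prove that the exponents exist or determine their values, and the spatial inhomogeneity of the order parameter seen in Ref. [5] is not excluded. The restriction on $q$ enters through (4). A substitute for that inequality at $q>4$ would extend the argument to transitions rounded by disorder.
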